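\documentclass[12pt]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\FF}{\mathbb F_2}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\spinc}{\mathfrak s}
\newcommand{\SpinC}{\mathrm{spin}^c}
\newcommand{\HFa}{\widehat{\mathit{HF}}}
\newcommand{\CFa}{\widehat{\mathit{CF}}}
\newcommand{\CFAa}{\widehat{\mathit{CFA}}}
\newcommand{\CFDa}{\widehat{\mathit{CFD}}}
\newcommand{\CFDDa}{\widehat{\mathit{CFDD}}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
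\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Tate}{Tate}

\begin{document}
\title[An algebraic proof of the rank inequality]{An algebraic proof of
the rank inequality for the Heegaard Floer homology of branched covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hendricks, Lidman and Lipshitz constructed a spectral sequence from
$\HFa$ of a double cover branched along a nullhomologous link to $\HFa$
of the base. We give a short proof of their theorem which needs neither
equivariant Floer theory nor $K$-theory. After cutting along a Seifert
surface, the localization map becomes multiplication by a single power
series in the tensor square of a bordered algebra.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Ozsv\'ath and Szab\'o attach a finite-dimensional $\FF$-vector space
$\HFa(Y,\spinc)$ to each closed, connected, oriented $3$-manifold $Y$
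with a $\SpinC$-structure $\spinc$~\cite{OS04a}. Hendricks, Lidman and
Lipshitz showed that this space cannot shrink on passing to a branched
double cover. We give a simpler proof of their result:

\begin{theorem}[{\cite[Theorem 1.1]{HLL22}}]\label{thm:main}
Let $L\subset Y$ be an oriented link with $\ell>0$ components which
bounds a Seifert surface $F$, and let $\pi\colon\Sigma(Y,L)\to Y$ be the
branched double cover determined by $F$. For every $\SpinC$-structure
$\spinc$ on $Y$ there is a spectral sequence
\[
 E^1=\HFa(\Sigma(Y,L),\pi^*\spinc)\otimes H_*(T^{\ell-1})\otimes\Lambda
 \ \Longrightarrow\
 \bigoplus_{\pi^*\spinc'=\pi^*\spinc}
 \HFa(Y,\spinc')\otimes H_*(T^{\ell-1})\otimes\Lambda .
\]
Consequently,
\[
 \dim\HFa(\Sigma(Y,L),\pi^*\spinc)\ \geq
 \sum_{\pi^*\spinc'=\pi^*\spinc}\dim\HFa(Y,\spinc').
\]
\end{theorem}

In this statement $\Lambda=\FF[[\theta,\theta^{-1}]$ is the field of
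Laurent series, $T^{\ell-1}$ is a torus, and $\pi^*\spinc$ is the
pullback recalled in Definition~\ref{def:pullback}. The individual
components of $L$ may be homologically essential. We work over $\FF$
throughout.

The first inequality of this kind was proved by Hendricks~\cite{Hen12},
for knot Floer homology, using Seidel-Smith's localization
theorem~\cite{SS10}. Hendricks-Lipshitz-Sarkar~\cite{HLS16} used the same
tool to prove Theorem~\ref{thm:main} for $Y=S^3$. For general $Y$, the
only proof we know of is that of~\cite{HLL22}, and it has two substantial
parts. One is Large's localization theorem~\cite{Lar19}, which rests on a
blown-up equivariant Floer complex, a twisted Floer homology and a
Floer-theoretic Steenrod square. The other is the verification of Large's
hypotheses on a symmetric product, chiefly a $K$-theoretic argument that
extends a bundle isomorphism across a divisor. Recent work on other
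symmetries also proceeds through equivariant Lagrangian Floer
theory~\cite{BP26,BLM26}.

Both parts are dispensed with here, and no localization theorem is
quoted. From Floer theory we use standard facts about bordered invariants,
none of which involves a cover or a symmetry. Let $M$ be the bordered
module of the complement of $F$. The cover consists of two copies of this
complement, so the pairing theorem computes $\HFa(Y)$ from a differential
on a subspace $C\subset M$, and $\HFa$ of the cover from one on a subspace
$Q\subset M\otimes M$. We map $C\otimes C$ to $Q$ by multiplying by a
power series $u$ which depends only on the genus of $F$. This series
exists for degree reasons, and three linear equations show that its
diagonal coefficients are nonzero. The map is triangular, so it is an
isomorphism on Tate homology.

The closest precedent is the work of Lipshitz-Treumann~\cite{LT16}. The
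ideas of realizing the deck transformation as the exchange of two copies
of a bordered module, of cancelling down to the generators $x\otimes x$,
and of reducing to the survival of one universal class are theirs. They
work with Hochschild homology, and for branched covers they obtain a
result on knot Floer homology in genus at most $2$. The new points here
are that for $\HFa$ the universal class lies in the top degree, so that it
survives in every genus, and the computation of its diagonal coefficients.
Our handling of $\SpinC$ pullbacks and the reduction from links to knots
follow~\cite{HLL22}; the short arguments are included.

\begin{remark}
The spectral sequence below comes from an involution of $Q$ which permutes
the Heegaard generators exactly as the deck transformation does. We do not
compare its differentials with those in~\cite{HLL22};
Theorem~\ref{thm:main} makes no assertion about them.
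\end{remark}

Section~\ref{sec:background} collects what we need about Tate complexes
and bordered Floer homology. Section~\ref{sec:cycle} constructs $u$, and
Section~\ref{sec:proof} deduces Theorem~\ref{thm:main}.

\section{Background}\label{sec:background}

\subsection{Tate complexes}
Let $(C,\partial)$ be a finite-dimensional complex, not necessarily
graded, with a chain involution $\tau$. Its \emph{Tate complex} is
\[
 \Tate(C)=\bigl(C\otimes\Lambda,\ \partial+\theta(1+\tau)\bigr).
\]
The following facts are classical.

\begin{lemma}\label{lem:tate}
\leavevmode
\begin{enumerate}
\item There is a spectral sequence with $E^1=H_*(C)\otimes\Lambda$
converging to $H_*(\Tate(C))$. In particular,
$\dim H_*(C)\geq\dim_\Lambda H_*(\Tate(C))$.
\item If $\partial=0$ and $\tau$ permutes a basis of $C$, then the fixed
basis elements form a basis of $H_*(\Tate(C))$.
\item For any finite-dimensional complex $C$, if $\tau$ exchanges the
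factors of $C\otimes C$, then
$H_*(\Tate(C\otimes C))\cong H_*(C)\otimes\Lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), filter by powers of $\theta$. The spectral sequence converges
after finitely many pages because $C[[\theta]]$ is finitely generated over
the discrete valuation ring $\FF[[\theta]]$. For (2), each free orbit
spans an acyclic summand. For (3), split $C$ as the sum of $H_*(C)$ and an
acyclic complex. Then $C\otimes C$ is equivariantly the sum of
$H_*(C)\otimes H_*(C)$ and an acyclic complex. Apply (2) to the first
summand and (1) to the second.
\end{proof}

\subsection{Bordered Floer homology}
Fix $g\geq1$, and let $\cZ$ be the split pointed matched circle of genus
$2g$. It is a circle $Z$ carrying a basepoint $z$ and points $1,\dots,8g$,
with $4j+1$ matched to $4j+3$ and $4j+2$ to $4j+4$. Write $\overline p$
for the matched pair containing $p$. The associated closed surface $G$ is
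made of a disk bounded by $Z$, a band for each matched pair, and a second
disk.

The algebra $A=\cA(\cZ,0)$ has a basis of strand
diagrams~\cite[Chapter 3]{LOT18}. Strands are horizontal or move upward,
so a strand diagram covers each interval $[p,p+1]$ with a nonnegative
\emph{multiplicity}. Multiplicities add under products and are preserved
by the differential $d$, which resolves crossings. The strand diagrams
with all multiplicities zero are the idempotents $\iota_s$, one for each
set $s$ of $2g$ matched pairs. The others span an ideal $A_+$ containing
$dA$. For a chord $\xi=[p,q]$, the element $a(\xi)$ is the sum of the
strand diagrams whose only moving strand is $\xi$.

Let $\cD$ be the standard Heegaard diagram for $G\times[-1,1]$. Its
surface is the annulus $Z\times[-1,1]$ with a tube added along the core
$c$ of each band of $G\times\{0\}$. The $\beta$-circles are the meridians
of the tubes. Each rectangle $c\times[-1,1]$ meets the surface in two
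$\alpha$-arcs, one ending on each boundary component; these cross the
meridian of that tube once each and miss the other meridians. There is one
region for each interval of $Z\setminus\{1,\dots,8g\}$, and it meets both
boundary components in that interval. In particular, $\cD$ is provincially
admissible.

We use four results of Lipshitz-Ozsv\'ath-Thurston.

\begin{enumerate}[label=(B\arabic*),leftmargin=*]
\item\label{B:id} \emph{The identity bimodule}
\cite[Theorem 1 and Section 3]{LOT14}. The type $\mathit{DD}$ structure
$\CFDDa(\cD)$ over $A$ and $\cA(-\cZ,0)$ has one generator for each pair
of complementary idempotents. Its differential is the sum, over all chords
$\xi$, of $a(\xi)\otimes a(-\xi)$, where $-\xi$ is the same chord in
$-\cZ$.

\item\label{B:nice} \emph{Nice diagrams} \cite[Chapter 8]{LOT18},
after~\cite{SW10}. Every bordered $3$-manifold with boundary $G$ has an
admissible diagram $\cX$ for which $M=\CFAa(\cX)$ is an ordinary
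differential right $A$-module.

\item\label{B:pair} \emph{Pairing} \cite[Theorem 1.3 and Chapter
10]{LOT18}, \cite[Section 7]{LOT15}. For such an $\cX$, and any
provincially admissible diagrams $\cH_1$ and $\cH_2$ with boundaries
$-\cZ$ and $-\cZ\amalg-\cZ$,
\[
 M\boxtimes\CFDa(\cH_1)\simeq\CFa(\cX\cup\cH_1),\qquad
 (M\otimes M)\boxtimes\CFDDa(\cH_2)\simeq\CFa(\cX\cup\cH_2\cup\cX).
\]
In each case both sides are spanned by the generators of the glued diagram
and split according to their $\SpinC$-structures, and the equivalence
respects the splittings.

\item\label{B:mor} \emph{Morphism pairing} \cite[Corollary 8]{LOT11}. If
$V$ is a bordered $3$-manifold with boundary $-G$, then
$\Mor_A(\CFDa(V),\CFDDa(\cD))\simeq\CFDa(-V)$ as type $D$ structures over
$\cA(-\cZ,0)$. This equivalence comes from the tensor product pairing
theorem, with the Auroux-Zarev diagram inserted, and so respects gradings;
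see~\cite[Section 6]{LOT11}.
\end{enumerate}

Little is needed about these gradings. A morphism complex between graded
type $D$ structures is graded by a set with a $\ZZ$-action. The
differential has degree $-1$, and the \emph{basic} morphisms, which send
one generator to a strand diagram times a generator and the others to
zero, are homogeneous. So the complex splits over the $\ZZ$-orbits, and a
free orbit gives a relatively $\ZZ$-graded summand. The next lemma is a
form of the rigidity of handlebodies, due to Lipshitz-Ozsv\'ath-Thurston;
compare~\cite[Section 4]{HL19}.

\begin{lemma}\label{lem:top}
Let $V$ be a bordered handlebody with boundary $-G$, and let
$\phi\colon\CFDa(V)\to P$ be a graded homotopy equivalence. Then $\phi$
lies in a $\ZZ$-graded summand of $\Mor_A(\CFDa(V),P)$. If $\phi$ is
placed in degree $0$, the homology of this summand is $\FF$ in degree $0$
and vanishes in positive degrees.
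\end{lemma}
\begin{proof}
Composition with $\phi$ reduces us to the case that $\phi$ is the
identity. The mapping class group acts by graded
equivalences~\cite{LOT15}, so we may also take $V$ to be the $0$-framed
handlebody. Its standard diagram has a single generator $x$, with
$\delta^1x=\sum_j a(\xi_j)x$, where
$\xi_j=[4j+1,4j+3]$~\cite[Section 2.2]{HL19}. There are no nonzero
provincial periodic domains, so the orbit of the identity is free. If a
basic morphism $x\mapsto ax$ lies in this orbit, then $a$ has the boundary
multiplicities of a periodic domain, so it is supported on the $\xi_j$.
Since the idempotent of $x$ consists of the pairs $\partial\xi_j$, the
morphism is multiplication by $k$ distinct elements $a(\xi_j)$, for some
$k\geq0$. Each of these is a term of $\delta^1$, so the degree is $-k$.
\end{proof}

\section{The universal Tate cycle}\label{sec:cycle}

Let $r$ be the reflection of $Z$ which fixes $z$ and sends $p$ to
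$8g+1-p$. It preserves the matching, and extends to a reflection of $G$
whose fixed circle cuts $G$ into two surfaces of genus $g$. Consider the
involution
\[
 \tau(q,\lambda)=(r(q),-\lambda)
\]
of $G\times[-1,1]$. The quotient $V$ is a handlebody: it is a regular
neighborhood of $F_g=(G\times\{0\})/\tau$, a surface of genus $g$ with one
boundary component. The quotient map is branched along $\partial F_g$. The
diagram $\cD$ is $\tau$-invariant, and $\cH=\cD/\tau$ is a bordered
diagram for $V$, the self-gluing handlebody of~\cite{LOT14}. There are two
fixed points on $\cD$. One lies in the region of the basepoint, and we
call it $z$; the other, $w$, lies in the region of $[4g,4g+1]$.

Identify both boundary components of $\cD$ with $-\cZ$, compatibly with
$\tau$. This amounts to identifying $\cA(-\cZ,0)$ with $A$ by means of
$r$. For a set $s$ of $2g$ matched pairs, let $s^*$ be the complement of
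$r(s)$. By~\ref{B:id}, $D=\CFDDa(\cD)$ is the left module $(A\otimes A)f$
with $\partial f=\Delta$, where
\[
 f=\sum_s\iota_s\otimes\iota_{s^*},\qquad
 \Delta=\sum_\xi f\,\bigl(a(\xi)\otimes a(r\xi)\bigr)\,f .
\]
Both $f$ and $\Delta$ are invariant under exchanging the tensor factors.

Call $s$ a \emph{transversal} if $s=s^*$, that is, if $s$ contains exactly
one of each two mirror-image pairs. One example is the set $s_0$ of
\emph{lower} pairs, those contained in $\{1,\dots,4g\}$. Each
$\beta$-circle of $\cH$ meets just two $\alpha$-arcs, once each, and these
belong to mirror-image pairs. So the generators of $\cH$ correspond to the
transversals, and $H=\CFDa(\cH)$ is the left module $Ae$ with
$\partial e=h$, where
\[
 e=\sum_{s=s^*}\iota_s,\qquad h\in eAe .
\]
Every region of $\cH$ meets the boundary in the union of an interval and
its mirror image. Hence $\cH$ is provincially admissible, and
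\begin{equation}\label{eq:symmetric}
 \text{every strand diagram occurring in $h$ lies in $A_+$ and has
 $r$-symmetric multiplicities.}
\end{equation}
We will not need a formula for $h$.

The complex of morphisms from $H\otimes H$ to $D$ is
\[
 E=(eA\otimes eA)f,\qquad
 \partial v=dv+(h\otimes1+1\otimes h)v+v\Delta .
\]
It has a basis consisting of pairs of strand diagrams. Exchanging the
factors permutes this basis and is a chain involution of $E$, again
denoted $\tau$. This section is devoted to the following statement.

\begin{proposition}\label{prop:cycle}
There is a series $u=\sum_{k\geq0}\theta^ku_k\in E[[\theta]]$ satisfying
\begin{equation}\label{eq:cycle}
 \partial u=\theta(u+\tau u)
\end{equation}
such that, for every transversal $s$, the coefficient
$c_s\in\FF[[\theta]]$ of $\iota_s\otimes\iota_s$ in $u$ is nonzero.
\end{proposition}

We first arrange this for one transversal.

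\begin{lemma}\label{lem:exists}
Equation~\eqref{eq:cycle} has a solution with $c_{s_0}\neq0$.
\end{lemma}
\begin{proof}
Let $P=\Mor_A(H,D)$, with morphisms taken over the first copy of $A$, so
that $E=\Mor_A(H,P)$. By~\ref{B:mor}, $P$ is the type $D$ invariant of
$-V$ with its boundary reparametrized by $r$. The reflection
$(q,\lambda)\mapsto(r(q),\lambda)$ descends to $V$ and identifies this
bordered manifold with $V$. So there is a graded homotopy equivalence
$\phi\colon H\to P$, which is a cycle in $E$.

We claim that $v_0=\iota_{s_0}\otimes\iota_{s_0}$ occurs in $\phi$. Let
$y\otimes\iota_{s_0}$ be the sum of the terms of $\phi$ whose second
factor is $\iota_{s_0}$. Tensoring $\phi$ with the one-dimensional module
$\iota_{s_0}A/\iota_{s_0}A_+$ gives a homotopy equivalence
\[
 \FF\longrightarrow\bigl(eA\iota_{s_0},\ a\mapsto da+ha\bigr),
 \qquad 1\longmapsto y .
\]
A strand diagram which ends on the lower pairs has multiplicity zero above
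the point $4g$. Thus $h\iota_{s_0}=0$ by~\eqref{eq:symmetric}, and
$\iota_{s_0}$ is a cycle in the target. All boundaries there lie in $A_+$,
so $\iota_{s_0}$ represents the unique nonzero homology class, and
$y\equiv\iota_{s_0}$ modulo $A_+$. This proves the claim.

Join two basis elements of $E$ by an edge if one occurs in the
differential of the other, and let $E'$ be the direct summand spanned by
the connected component of $v_0$. Basis elements are homogeneous, so $E'$
is a summand of the $\ZZ$-graded complex in Lemma~\ref{lem:top}, with
$v_0$ in degree $0$. Hence
\[
 \dim H_0(E')\leq1,\qquad H_k(E')=0\quad\text{for }k>0 .
\]
Since $\tau$ permutes the basis, commutes with $\partial$ and fixes $v_0$,
it preserves $E'$ and its grading. It therefore acts trivially on
$H_k(E')$ for every $k\geq0$.

Let $u_0$ be the component of $\phi$ in $E'$. Then $(1+\tau)u_0$ is the
boundary of some $u_1\in E'$ of degree $1$. Inductively, suppose that
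$u_k\in E'$ has degree $k\geq1$ and $\partial u_k=(1+\tau)u_{k-1}$. Then
$(1+\tau)u_k$ is a cycle of positive degree, so it is the boundary of some
$u_{k+1}\in E'$ of degree $k+1$. The series $\sum\theta^ku_k$
solves~\eqref{eq:cycle}, and $c_{s_0}=1$.
\end{proof}

Equation~\eqref{eq:cycle} itself now carries the nonvanishing from one
transversal to the next.

\begin{lemma}\label{lem:step}
Let $u$ solve~\eqref{eq:cycle}. Let $s$ be a transversal, and let
$p\leq4g$ satisfy $\overline p\in s$ and $\overline{p+1}\notin s$. Let $t$
be the transversal obtained from $s$ by moving one strand along
$\xi=[p,p+1]$ and, if $p<4g$, another along $r\xi$. If $c_t=0$, then
$c_s=0$.
\end{lemma}
\begin{proof}
Put $a=a(\xi)$ and $b=a(r\xi)$. The move from $s$ to $t$ is the strand
diagram
\[
 \sigma=\iota_sa\quad\text{if }p=4g,\qquad\qquad
 \sigma=\iota_sab=\iota_sba\quad\text{if }p<4g .
\]
Let $\eta\in\FF$ be the coefficient of $\sigma$ in $h$, and write
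$\{x,y\}$ for the coefficient of $x\otimes y$ in $u+\tau u$.

We compare the coefficients of three basis elements
in~\eqref{eq:cycle}. The support of $\sigma$ is one interval of length
one, or two disjoint ones. A strand diagram with multiplicities at most
those of $\sigma$ therefore has no crossings, and is determined by its
multiplicities and left idempotent. So $du$ does not contribute, and only
the chords $\xi$ and $r\xi$ in $\Delta$ do. By~\eqref{eq:symmetric}, the
only term of $h$ that contributes is $\eta\sigma$. We obtain
\begin{align*}
 \sigma\otimes\iota_t&: & \eta\,c_t&=\theta\,\{\sigma,\iota_t\},\\
 \sigma\otimes\sigma&: & \eta\,\{\sigma,\iota_t\}&=
   \begin{cases} c_s & \text{if }p=4g,\\
   \{\iota_sa,\iota_sb\} & \text{if }p<4g,\end{cases}\\
 \iota_sa\otimes\iota_sb&: & c_s&=\theta\,\{\iota_sa,\iota_sb\}
   \qquad\text{if }p<4g .
\end{align*}
If $c_t=0$, the first equation gives $\{\sigma,\iota_t\}=0$, and the
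others then give $c_s=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cycle}]
Take $u$ from Lemma~\ref{lem:exists}, and suppose that $c_t=0$ for a
transversal $t$. Then $t\neq s_0$, so there is a largest $p=p(t)\leq4g$
with $\overline p\notin t$. We have $\overline{p+1}\in t$: by maximality
if $p<4g$, and because $t$ is a transversal if $p=4g$. So $t$ arises from
a transversal $s$ by the move in Lemma~\ref{lem:step}, and $c_s=0$. If
$p=4g$, then $s$ contains more lower pairs than $t$. Otherwise it contains
equally many, and $p(s)>p(t)$. This step cannot be repeated indefinitely,
so we have a contradiction.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We treat knots first, without reference to $\SpinC$-structures. These are
added in Section~\ref{sec:spinc}, and links in Section~\ref{sec:links}.

\begin{theorem}\label{thm:knots}
Let $K\subset Y$ be an oriented knot with Seifert surface $F$, and let
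$\Sigma(Y,K)$ be the branched double cover determined by $F$. There is a
spectral sequence
\[
 E^1=\HFa(\Sigma(Y,K))\otimes\Lambda\ \Longrightarrow\
 \HFa(Y)\otimes\Lambda .
\]
\end{theorem}
\begin{proof}
Adding tubes to $F$ does not change the cover, so assume that $F$ is
connected and of genus $g\geq1$. Identify a regular neighborhood of $F$
with $V$, so that $F=F_g$. Since $V$ has an orientation-preserving
symmetry which turns $F_g$ over, we may assume that $K$ passes through $w$
from the $\alpha$-side to the $\beta$-side. Let $X$ be the closure of
$Y\setminus V$. Then
\[
 Y=X\cup V,\qquad \Sigma(Y,K)=X\cup(G\times[-1,1])\cup X,
\]
and the deck transformation exchanges the copies of $X$ and acts by $\tau$
in between.

Choose a diagram $\cX$ for $X$ and its module $(M,d)$ as in~\ref{B:nice}.
By~\ref{B:pair}, the complexes
\[
 C=Me,\quad\partial x=dx+xh,\qquad\text{and}\qquad
 Q=(M\otimes M)f,\quad\partial y=dy+y\Delta,
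\]
compute $\HFa(Y)$ and $\HFa(\Sigma(Y,K))$, respectively. Exchanging the
factors gives chain involutions $\tau$ of $C\otimes C$ and of $Q$. For
$y\in C\otimes C$ and $v\in E$, the product $yv$ lies in $Q$ and satisfies
\[
 \partial(yv)=(\partial y)v+y(\partial v),\qquad
 \tau(yv)=\tau(y)\tau(v).
\]

With $u$ as in Proposition~\ref{prop:cycle}, define a $\Lambda$-linear map
\[
 \Phi\colon\Tate(C\otimes C)\to\Tate(Q),\qquad
 \Phi(y)=\sum_{k\geq0}\theta^k\,\tau^k(y)\,u_k .
\]
Since $\partial u_0=0$ and $\partial u_{k+1}=u_k+\tau u_k$, we have
\[
 \partial\Phi(y)+\Phi(\partial y)
 =\sum_{k\geq0}\theta^{k+1}\tau^{k+1}(y)(u_k+\tau u_k)
 =\theta\bigl(\Phi(\tau y)+\tau\Phi(y)\bigr),
\]
which says that $\Phi$ is a chain map.

Number the generators $x_1,x_2,\dots$ of $M$ so that $dx_i$ and $x_iA_+$
lie in the span of the $x_j$ with $j<i$. This is possible because a closed
loop of such operations would give a nonzero periodic domain with
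nonnegative coefficients, and $\cX$ is admissible. Filter both Tate
complexes by placing $x_i\otimes x_j$ in level $i+j$. As $h\in A_+$ and
$\Delta\in A_+\otimes A_+$, the differential on both associated graded
complexes is $\theta(1+\tau)$. By Lemma~\ref{lem:tate}(2), their
homologies have the same basis: the elements $x\otimes x$, where $x$ is a
generator of $M$ whose idempotent $s$ is a transversal. The map $\Phi$ is
filtered, and
\begin{equation}\label{eq:diagonal}
 \Phi(x\otimes x)=(x\otimes x)u=c_s\,x\otimes x+
 (\text{terms of lower level}).
\end{equation}
Each $c_s$ is invertible in $\Lambda$ and the filtration is finite, so
$\Phi$ is a quasi-isomorphism. Lemma~\ref{lem:tate}(3) now gives
$H_*(\Tate(Q))\cong\HFa(Y)\otimes\Lambda$, and Lemma~\ref{lem:tate}(1)
gives the spectral sequence.
\end{proof}

\subsection{Keeping track of
\texorpdfstring{$\SpinC$}{spin-c}-structures}\label{sec:spinc}
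We represent $\SpinC$-structures by nowhere-zero vector fields, as
in~\cite[Section 2.6]{OS04a}. The following is the pullback
of~\cite{HLL22}.

\begin{definition}\label{def:pullback}
Use $F$ to identify a small neighborhood $N$ of $L$ with $D^2\times L$. A
nowhere-zero vector field $v$ on $Y$ is \emph{adapted} if on $N$ it is the
positive unit tangent field of the circles $\{\mathrm{pt}\}\times L$. Such
a field lifts to a nowhere-zero field $\widetilde v$ on $\Sigma(Y,L)$. If
$v$ represents $\spinc$, then $\pi^*\spinc$ is the class of
$\widetilde v$.
\end{definition}

Because $S^2$ is simply connected, any nowhere-zero field can be made
adapted by a homotopy, supported near the part of $L$ where it is not
adapted already. If two adapted fields have difference class
$\delta\in H^2(Y,N;\ZZ)$, their lifts have difference class $\pi^*\delta$.
When $\delta$ vanishes in $H^2(Y;\ZZ)$, the class $\pi^*\delta$ vanishes
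in $H^2(\Sigma(Y,L);\ZZ)$, so $\pi^*\spinc$ is well defined. It is
invariant under the deck transformation, since $\widetilde v$ is.

\begin{proposition}\label{prop:spinc}
Theorem~\ref{thm:main} holds when $L$ is a knot $K$.
\end{proposition}
\begin{proof}
Keep the notation of the previous proof. The knot $K$ meets the Heegaard
surface of $\cX\cup\cH$ in $z$ and $w$, misses the $\alpha$- and
$\beta$-disks, and is an unknotted arc in each of the two complementary
balls. So there is a gradient-like field for this diagram whose
trajectories through $z$ and $w$ make up $K$. It is positively tangent to
$K$ along the trajectory through $w$.

Let $x$ be a generator of $C$, viewed as a generator of $\cX\cup\cH$. Its
preimage in $\cX\cup\cD\cup\cX$ is the generator $x\otimes x$ of $Q$. The
structure $\spinc_z(x)$ is represented by any nowhere-zero field $v$ which
agrees with the gradient-like field outside balls around the trajectories
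through $z$ and the points of $x$. We can choose $v$ to be adapted. The
preimages of these balls are balls around the trajectories through $z$ and
the points of $x\otimes x$, and outside them $\widetilde v$ is
gradient-like for the lifted diagram. Hence
\begin{equation}\label{eq:lift}
 \spinc_z(x\otimes x)=\pi^*\spinc_z(x).
\end{equation}

Let $Q'$ be the summand of $Q$ belonging to $\pi^*\spinc$. Let $C'$ be the
sum of the summands of $C$ belonging to those $\spinc'$ with
$\pi^*\spinc'=\pi^*\spinc$. The involution $\tau$ acts on the generators
of $Q$ as the deck transformation, so it commutes with the projection
$Q\to Q'$. Restricting $\Phi$ and then projecting therefore gives a
filtered chain map
\[
 \Tate(C'\otimes C')\to\Tate(Q').
\]
By~\eqref{eq:lift}, the two sides have the same fixed generators
$x\otimes x$. By~\eqref{eq:diagonal}, this map is again a
quasi-isomorphism. Parts (1) and (3) of Lemma~\ref{lem:tate} finish the
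proof.
\end{proof}

\subsection{Passing to links}\label{sec:links}
The general case follows by Ozsv\'ath-Szab\'o's
knotification~\cite[Section 2.1]{OS04c}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $i=1,\dots,\ell-1$, remove small balls centered on the $i$th and
$(i+1)$st components of $L$, and join their boundaries by a neck
$S^2\times[0,1]$. Inside each neck, join the two arcs of $F$ by a band
compatible with the orientations. This produces a surface $F^+$ in
$Y^+=Y\mathbin{\#}\#^{\ell-1}(S^1\times S^2)$ whose boundary is a knot
$K$. The double cover of a ball branched along a diameter is a ball, and
that of a neck branched along two product arcs is a neck. So the cover
determined by $F^+$ is
\[
 \Sigma(Y^+,K)=\Sigma(Y,L)\mathbin{\#}\#^{\ell-1}(S^1\times S^2).
\]

Given a $\SpinC$-structure $\spinc$ on $Y$ or on $\Sigma(Y,L)$, let
$\spinc^+$ be its connected sum with the torsion structure on
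$\#^{\ell-1}(S^1\times S^2)$. This is the only structure which agrees with
$\spinc$ outside the necks, because
$H^2(S^2\times[0,1],\partial;\ZZ)=0$. An adapted field representing
$\spinc$ on $Y$ has degree zero on the boundary of each removed ball, so
it extends over the necks to a field adapted to $K$. The lifts of the two
fields agree outside the necks. Hence $\pi^*(\spinc^+)=(\pi^*\spinc)^+$.

The map $\spinc\mapsto\spinc^+$ is injective. By the connected sum
formula~\cite[Proposition 6.1]{OS04b},
\[
 \HFa(Y^+,\spinc^+)\cong\HFa(Y,\spinc)\otimes H_*(T^{\ell-1}),
\]
and $\HFa(Y^+)$ vanishes in the $\SpinC$-structures not of this form. The
same holds for the cover. Proposition~\ref{prop:spinc}, applied to $K$ and
$\spinc^+$, is thus the asserted spectral sequence. Comparing dimensions
and dividing by $2^{\ell-1}$ gives the inequality.
\end{proof}

\end{document}
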